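\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oL}{\overline{L}}
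\newcommand{\oal}{\overline{\alpha}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Capacity Upper Bound for the Ising Perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the Krauth--M\'ezard constant $\alpha_\star\approx 0.833$ bounds the capacity of the Ising perceptron from above. Huang proved this under a numerical condition on a function of two variables. The present proof needs no such condition, applies at every margin, and gives an exponentially small failure probability. It consists of one gaussian interpolation, whose error term is given a sign by an identity for four replicas. It uses neither approximate message passing nor ultrametricity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The Ising perceptron is the problem of finding a vertex of the cube $\Sigma_N=\{\pm1\}^N$ that lies in each of $M$ random half-spaces. Given a margin $\kappa\in\bbR$ and independent standard gaussian vectors $\bg^1,\bg^2,\ldots\in\bbR^N$, its set of solutions is
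\[
    S_N^M=\left\{\bx\in\Sigma_N:\ \frac{\bg^a\cdot\bx}{\sqrt N}\ge\kappa\ \text{ for } a=1,\ldots,M\right\}.
\]
Write $M_N(\kappa)=\max\{M: S_N^M\ne\emptyset\}$. The ratio $M_N(\kappa)/N$ is called the \textbf{capacity}.

On the basis of the replica method, Krauth and M\'ezard \cite{KM89} predicted that the capacity converges to a constant $\alpha_\star(\kappa)$, with $\alpha_\star(0)\approx0.833$. We recall its definition in \S\ref{subsec:km}. At zero margin, the lower bound is due to Ding and Sun.

\begin{thm}[{\cite[Theorem 1.1]{DS25}}]
\label{thm:ds}
Assume \cite[Condition 1.2]{DS25}. If $\alpha<\alpha_\star(0)$, then $\PP(M_N(0)/N\ge\alpha)$ stays bounded away from zero as $N\to\infty$.
\end{thm}

The sharp threshold results of \cite{Xu21,NS23} show that this probability in fact tends to one. Huang \cite[Theorem 1.2]{Hua24} proved the matching upper bound, assuming that an explicit function of two variables is nonpositive \cite[Condition 1.3]{Hua24}. Shmalo \cite{Shm26} later gave a computer-assisted verification of both conditions. We prove the upper bound directly, without assuming or verifying Huang's condition.

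\begin{thm}
\label{thm:main0}
For every $\alpha>\alpha_\star(0)$ there is $c>0$ such that $\PP(M_N(0)/N\ge\alpha)\le e^{-cN}$ for all large $N$.
\end{thm}

This is the case $\kappa=0$ of Theorem~\ref{thm:main}. That theorem also contains Huang's result for general margins \cite[Theorem 3.6]{Hua24}. Of the four conditions assumed there, it keeps only the one that defines $\alpha_\star(\kappa)$.

\subsection{Related work}
\label{subsec:related}

Upper bounds below $1$ at zero margin were proved in \cite{KR98,Tal99}, and a proof of the bound $0.847$ is recorded in \cite{AT24}. The replica symmetric formula for the free energy was established at small constraint density in \cite{Tal11,BNSX22}. Huang's proof of the sharp upper bound passes to a model with a planted solution of the TAP equations and computes a first moment there. Justifying this passage takes the Kac--Rice formula, an analysis of approximate message passing in two models, Gordon's inequality, and concentration of random determinants.

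A second route has recently become available through the positive temperature model. OpenAI \cite{Ope26} proved a variational formula over overlap paths for its free energy at all densities. See also Chen and Mourrat \cite{CM26}, and the work of Fu and Sohn \cite{FS26} described there. Camilli, Contucci, and Mingione \cite[Proposition 3.5]{CCM26} proved a replica symmetric upper bound for any reference measure on the sphere. These results are the closest to ours. The free energy bound that we need, Proposition~\ref{ppn:rs}, can be deduced apart from its error rate by taking a constant path in the formula of \cite{Ope26} and using the concavity theorem proved there. So our contribution is the proof of this bound, rather than the bound itself.

The upper bounds in \cite{Ope26,CCM26} attach a Ruelle probability cascade to the model and perturb the Hamiltonian to enforce the Ghirlanda--Guerra identities. They then apply synchronization \cite{Pan15,Mou21}, which rests on Panchenko's ultrametricity theorem \cite{Pan13}, and compare cascade functionals along different paths. We replace all of these steps by Lemma~\ref{lem:corr}, which is proved by integrating by parts and completing a square. The origins of the other ingredients are given in \S\ref{sec:outline}.

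\subsection{Notation}
\label{subsec:notation}

The letters $Z,Z'$ denote independent standard gaussians, and $\EE'$ is the expectation over $Z'$ alone. We write $\varphi$ for the standard gaussian density and $\Psi(y)=\PP(Z\ge y)$. A \textbf{potential} is a bounded smooth function $U:\bbR\to\bbR$ whose derivatives of each order are bounded.

We use two standard facts about gaussian vectors. The first is integration by parts: if $(w,y_1,\ldots,y_k)$ is centered gaussian and $f$ is $C^1$ with bounded gradient, then $\EE[wf(y)]=\sum_j\EE[wy_j]\,\EE[\partial_jf(y)]$. The second is concentration \cite[Theorems 3.20 and 5.6]{BLM13}: if $Y$ is a $\Lambda$-Lipschitz function of a standard gaussian vector, then
\begin{equation}
\label{eq:gauss}
    \Var Y\le\Lambda^2,\qquad \PP(Y\ge\EE Y+s)\le e^{-s^2/2\Lambda^2}\quad\text{for } s\ge0.
\end{equation}

\section{Further background and proof outline}
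\label{sec:outline}

This section explains the argument. The formal proof starts in \S\ref{sec:results} and does not depend on it.

\subsection{Interpolation and its error term}

For an upper bound on the number of solutions, we may replace each constraint by a larger smooth weight. We then fix $q\in[0,1)$ and interpolate, with a parameter $t$, between this model and one in which the constraints do not involve $\bx$. The path is the one from Talagrand's cavity method \cite[Chapter 2]{Tal11}, applied to all constraints at once as in \cite{BKMMZ19,CCGM26}. The free energy $F$ satisfies
\[
    \partial_tF=-\tfrac12\,\EE\la(R_{12}-q)\,Q_{12}\ra.
\]
Here $R_{12}$ is the overlap of two samples from the Gibbs measure, and $Q_{12}$ is the overlap of the forces that the constraints exert on them. In Guerra's bound for the Sherrington--Kirkpatrick model \cite{Gue03}, the corresponding error is a square. Ours is a product of two different overlaps and has no evident sign. However, $\EE\la Q_{12}\ra\ge0$ always. Hence $\partial_tF\le o(1)$ as soon as
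\begin{enumerate}[label=(I\arabic*)]
    \item\label{itm:mean} $\EE\la R_{12}\ra\ge q$, and
    \item\label{itm:cov} the covariance of $R_{12}$ and $Q_{12}$ is at least $-o(1)$.
\end{enumerate}

\subsection{Optimizing an external field}

We add a gaussian field $r\,\bz\cdot\bx$ to the Hamiltonian and choose its strength $r$ to maximize $F-(1-q)r^2/2$, with a small linear term added to keep $r$ away from zero. The first order condition gives \ref{itm:mean}. Moreover, at the maximizer a parabola touches $F$ from above, and this forces the field energy $\bz\cdot\bx/N$ to concentrate. Obtaining concentration at such a contact point is an idea of Mourrat \cite{Mou21}, which was applied to the perceptron in \cite{Ope26}. Here we need it for only one scalar parameter.

\subsection{Positive correlation of the overlaps}

Concentration of the field energy gives two of the identities of Ghirlanda and Guerra \cite{Gue96,GG98}. They express $\EE\la R_{13}Q_{12}\ra$ and $\EE\la R_{34}Q_{12}\ra$ through the means and the covariance of $R_{12}$ and $Q_{12}$. Combining them yields
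\[
    \EE\la R_{12}Q_{12}\ra-\EE\la R_{12}\ra\,\EE\la Q_{12}\ra
    =3\,\EE\la(R_{12}-2R_{13}+R_{34})Q_{12}\ra+o(1).
\]
The expectation on the right is a sum of squares, so \ref{itm:cov} follows. With $R_{12}$ in place of $Q_{12}$, this is a familiar formula for the variance of the overlap. The point is that it holds for two different overlaps, and that its sign is all the interpolation requires. Synchronization would show that the two overlaps are monotonically coupled, which is much more than we need.

\section{Formal statement of results}
\label{sec:results}

We now state the theorem for an arbitrary margin and derive it from a free energy bound, Proposition~\ref{ppn:rs}. The proof of that bound occupies \S\ref{sec:interp}--\ref{sec:field}.

\subsection{Krauth--M\'ezard threshold}
\label{subsec:km}

For $q\in[0,1)$, $\psi\ge0$ and $\alpha>0$, set
\begin{align*}
    \sV_\kappa(q)&=\EE\log\Psi\left(\frac{\kappa-\sqrt q\,Z}{\sqrt{1-q}}\right), &
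    \sH(q,\psi)&=\EE\log2\cosh(\sqrt\psi\,Z)-\frac{(1-q)\psi}{2},\\
    R_\alpha(q)&=\frac{\alpha}{1-q}\,\EE\left[\frac{\varphi^2}{\Psi^2}\left(\frac{\kappa-\sqrt q\,Z}{\sqrt{1-q}}\right)\right], &
    P(\psi)&=\EE\tanh^2(\sqrt\psi\,Z).
\end{align*}
Note that $-\infty<\sV_\kappa(q)<0$. The replica symmetric, or Gardner, free energy is\footnote{The display defining $\sG$ in \cite[\S3.1]{Hua24} has a minus sign in front of $\alpha$. This is a misprint; the plus sign is used in \cite[\S7]{Hua24}.}
\[
    \sG(\alpha,q,\psi)=\sH(q,\psi)+\alpha\sV_\kappa(q).
\]
The threshold is the density at which $\sG$ vanishes at its saddle point. It is defined precisely by the next condition, which is \cite[Condition 3.1]{Hua24}.

\begin{con}
\label{con:km}
There are open intervals $I\subset(0,\infty)$ and $J\subset(0,1)$ with the following properties. For each $\alpha\in I$, the map $P\circ R_\alpha$ satisfies $\sup_J(P\circ R_\alpha)'<1$ and has exactly one fixed point $q_\star(\alpha)$ in $J$. With $\psi_\star(\alpha)=R_\alpha(q_\star(\alpha))$, the function $\alpha\mapsto\sG(\alpha,q_\star(\alpha),\psi_\star(\alpha))$ is strictly decreasing on $I$ and has a zero there. This zero is denoted $\alpha_\star=\alpha_\star(\kappa)$.
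\end{con}

\begin{ppn}[{\cite[Proposition 1.3]{DS25}}]
\label{ppn:km0}
Condition~\ref{con:km} is satisfied at $\kappa=0$, and $0.833078599<\alpha_\star(0)<0.833078600$.
\end{ppn}

This proposition serves only to define the constant in Theorem~\ref{thm:main0}. All that we use about $\alpha_\star$ is that $q_0=q_\star(\alpha_\star)$ and $\psi_0=\psi_\star(\alpha_\star)$ satisfy
\begin{equation}
\label{eq:km}
    q_0=P(\psi_0),\qquad \sG(\alpha_\star,q_0,\psi_0)=0.
\end{equation}

\subsection{Main result}

Define
\[
    \sH(q)=\sup_{\psi\ge0}\sH(q,\psi),\qquad
    \oal(\kappa)=\inf_{q\in[0,1)}\frac{\sH(q)}{|\sV_\kappa(q)|}.
\]
We have $\log2\le\sH(q)<\infty$, since $\log2\le\log2\cosh y\le\log2+|y|$.

\begin{thm}[Main result, general $\kappa$]
\label{thm:main}
Let $\kappa\in\bbR$.
\begin{enumerate}[label=(\alph*)]
    \item\label{itm:main-a} For every $\alpha>\oal(\kappa)$ there is $c>0$ such that $\PP(M_N(\kappa)/N\ge\alpha)\le e^{-cN}$ for all large $N$.
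    \item\label{itm:main-b} If Condition~\ref{con:km} holds, then $\oal(\kappa)\le\alpha_\star(\kappa)$. In particular, the conclusion of \ref{itm:main-a} holds for every $\alpha>\alpha_\star(\kappa)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main0} follows from part \ref{itm:main-b} and Proposition~\ref{ppn:km0}.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\bG$ be the matrix with rows $\bg^1,\ldots,\bg^M$. For a potential $U$, define
\[
    Z_{N,M}(U)=\sum_{\bx\in\Sigma_N}\exp\sum_{a=1}^MU\left(\frac{\bg^a\cdot\bx}{\sqrt N}\right),\qquad
    \sV_U(q)=\EE\log\EE'e^{U(\sqrt q\,Z+\sqrt{1-q}\,Z')}.
\]

\begin{ppn}[Proved in \S\ref{sec:interp}--\ref{sec:field}]
\label{ppn:rs}
Let $U$ be a potential, $q\in[0,1)$, and $D>0$. There is $C=C(U,q,D)$ such that, for all $N\ge1$ and $M\le DN$,
\[
    \frac1N\EE\log Z_{N,M}(U)\le\sH(q)+\frac MN\sV_U(q)+CN^{-1/8}.
\]
\end{ppn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
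\ref{itm:main-a} As $\alpha>\oal(\kappa)$, we can choose $q\in[0,1)$ with $\sH(q)+\alpha\sV_\kappa(q)<0$. Fix a smooth $\chi:\bbR\to[0,1]$ that vanishes on $[\kappa,\infty)$, is positive on $(-\infty,\kappa)$, and equals $1$ on $(-\infty,\kappa-1]$. As $\beta\uparrow\infty$, the functions $e^{-\beta\chi}\le1$ decrease to the indicator of $[\kappa,\infty)$. By monotone convergence, $\sV_{-\beta\chi}(q)\downarrow\sV_\kappa(q)$. So we may fix $\beta,\delta>0$ such that the potential $U=-\beta\chi$ satisfies
\[
    \sH(q)+\alpha\sV_U(q)\le-2\delta.
\]
Take $M=\lceil\alpha N\rceil$. Proposition~\ref{ppn:rs} with $D=\alpha+1$ gives $\EE\log Z_{N,M}(U)\le-\delta N$ for large $N$.

If $M_N(\kappa)/N\ge\alpha$, then $S_N^M$ is nonempty. Each of its points contributes $1$ to $Z_{N,M}(U)$, so $\log Z_{N,M}(U)\ge0$. With $K=\sup|U'|$, each of the $MN$ partial derivatives of $\log Z_{N,M}(U)$ in the entries of $\bG$ is at most $K/\sqrt N$ in absolute value. This function of $\bG$ is therefore $K\sqrt M$-Lipschitz, and \eqref{eq:gauss} yields, for large $N$,
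\[
    \PP(M_N(\kappa)/N\ge\alpha)\le\PP(\log Z_{N,M}(U)\ge0)\le\exp\left(-\frac{\delta^2N}{2K^2(\alpha+1)}\right).
\]

\ref{itm:main-b} For $\psi>0$, integration by parts gives
\[
    \partial_\psi\sH(q_0,\psi)=\tfrac12\EE[1-\tanh^2(\sqrt\psi\,Z)]-\tfrac12(1-q_0)=\tfrac12(q_0-P(\psi)).
\]
Since $P$ is increasing and $P(\psi_0)=q_0$, the maximum of $\sH(q_0,\cdot)$ is attained at $\psi_0$. By \eqref{eq:km}, $\sH(q_0)=\sH(q_0,\psi_0)=\alpha_\star|\sV_\kappa(q_0)|$. Hence $\oal(\kappa)\le\alpha_\star$.
\end{proof}

\section{Interpolation}
\label{sec:interp}

This section proves Proposition~\ref{ppn:rs} from two lemmas, whose proofs are in \S\ref{sec:corr} and \S\ref{sec:field}. For the rest of the paper we fix $U$, $q$, $D$ and $M\le DN$, and put $K=\sup|U'|$. Constants denoted $C$ or $C_1$ depend only on $U,q,D$.

\subsection{The interpolating model}

For $t\in[0,1]$, let
\[
    U_t(y)=\log\EE'e^{U(y+\sqrt{(1-t)(1-q)}\,Z')}.
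\]
Thus $U_1=U$. The derivative $U_t'$ is a weighted average of values of $U'$, so $|U_t'|\le K$. The functions $U_t,U_t',U_t''$ are bounded and jointly continuous in $(t,y)$. The heat equation for $e^{U_t}$ reads
\begin{equation}
\label{eq:heat}
    \partial_tU_t=-\frac{1-q}{2}\left(U_t''+(U_t')^2\right).
\end{equation}

Let $\bxi\in\bbR^M$ and $\bz\in\bbR^N$ be standard gaussian vectors, with $\bG,\bxi,\bz$ independent. For $t\in[0,1]$ and $r\ge0$, define
\begin{align*}
    y_a(\bx)&=\sqrt{t/N}\,\bg^a\cdot\bx+\sqrt{(1-t)q}\,\xi_a, &
    H(\bx)&=\sum_{a=1}^MU_t(y_a(\bx))+r\,\bz\cdot\bx,\\
    X(t,r)&=\frac1N\log\sum_{\bx\in\Sigma_N}e^{H(\bx)}, &
    F(t,r)&=\EE X(t,r).
\end{align*}
By dominated convergence, $F$ is continuous. At $t=0$ the $y_a$ do not depend on $\bx$, and so the two endpoints are
\begin{equation}
\label{eq:endpoints}
    F(1,0)=\frac1N\EE\log Z_{N,M}(U),\qquad
    F(0,r)=\frac MN\sV_U(q)+\EE\log2\cosh(rZ).
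\end{equation}

Let $\mu(\bx)\propto e^{H(\bx)}$ be the Gibbs measure at $(t,r)$, and let $\la\cdot\ra$ be the average over independent samples $\bx^1,\bx^2,\ldots$ from $\mu$. Set $n_a(\bx)=U_t'(y_a(\bx))$ and
\[
    R_{jk}=\frac{\bx^j\cdot\bx^k}{N},\qquad
    Q_{12}=\frac1N\sum_{a=1}^Mn_a(\bx^1)\,n_a(\bx^2),\qquad
    L_j=\frac{\bz\cdot\bx^j}{N}.
\]
We write $\oR=\EE\la R_{12}\ra$, $\oQ=\EE\la Q_{12}\ra$ and $\oL=\EE\la L_1\ra$. These are deterministic functions of $(t,r)$. Directly from the definitions,
\begin{equation}
\label{eq:bounds}
    |R_{12}|\le1,\qquad |Q_{12}|\le DK^2,\qquad
    \oQ=\frac1N\sum_{a}\EE\la n_a\ra^2\ge0,\qquad |\oL|\le\EE|Z|\le1.
\end{equation}

\subsection{Derivatives of the free energy}

Let $f=f(\bx^1,\ldots,\bx^k)$ be bounded. It may depend on $(\bG,\bxi)$, but not on $\bz$. Since $\partial_{z_i}\la x^j_if\ra=r\la x_i^jf\,(x_i^1+\cdots+x_i^k-kx_i^{k+1})\ra$, integration by parts in $\bz$ gives
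\begin{equation}
\label{eq:ibp}
    \EE\la L_jf\ra=r\,\EE\la(R_{j1}+\cdots+R_{jk}-kR_{j,k+1})f\ra,\qquad1\le j\le k.
\end{equation}

\begin{lem}
\label{lem:deriv}
For $t\in[0,1]$ and $r\ge0$, with one-sided derivatives on the boundary,
\[
    \partial_rF=\oL=r(1-\oR),\qquad
    \partial_tF=-\tfrac12\,\EE\la(R_{12}-q)Q_{12}\ra.
\]
\end{lem}

\begin{proof}
Differentiating in $r$ gives $\partial_rF=\oL$. The identity $\oL=r(1-\oR)$ is \eqref{eq:ibp} with $k=1$ and $f=1$, because $R_{11}=1$.

Now let $0<t<1$, and write $\dot y_a=\partial_ty_a$. Then
\begin{equation}
\label{eq:dt}
    \partial_tF=\frac1N\sum_{a=1}^M\EE\big\la(\partial_tU_t)(y_a)+\dot y_an_a\big\ra.
\end{equation}
The variable $\dot y_a(\bx)$ is independent of $\bz$ and of the $y_b$ with $b\ne a$. For $\bx,\bx'\in\Sigma_N$, we have
\[
    \EE[\dot y_a(\bx)\,y_a(\bx')]=\frac12\left(\frac{\bx\cdot\bx'}{N}-q\right)
\]
and
\[
    \frac{\partial\,[n_a(\bx)\mu(\bx)]}{\partial y_a(\bx')}
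    =\mathbf 1\{\bx'=\bx\}\left(U_t''+(U_t')^2\right)(y_a(\bx))\,\mu(\bx)-n_a(\bx)n_a(\bx')\mu(\bx)\mu(\bx').
\]
Integrating by parts and summing over $\bx$, we obtain
\[
    \EE\la\dot y_an_a\ra=\frac{1-q}{2}\,\EE\big\la\left(U_t''+(U_t')^2\right)(y_a)\big\ra-\frac12\,\EE\big\la(R_{12}-q)\,n_a(\bx^1)n_a(\bx^2)\big\ra.
\]
By \eqref{eq:heat}, the first term on the right cancels the term $\partial_tU_t$ in \eqref{eq:dt}. This proves the formula for $0<t<1$. Both $F$ and the right-hand side of the formula are continuous on $[0,1]$, so it extends to $t\in\{0,1\}$ by the mean value theorem.
\end{proof}

\subsection{Inputs to the interpolation}

The first input says that the two overlaps are positively correlated, up to the fluctuations of the field energy.

\begin{lem}[Proved in \S\ref{sec:corr}]
\label{lem:corr}
For all $t\in[0,1]$ and $r>0$,
\[
    \EE\la R_{12}Q_{12}\ra-\oR\,\oQ\ge-\frac{3DK^2}{r}\,\EE\la|L_1-\oL|\ra.
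\]
\end{lem}

The second input controls these fluctuations when the field strength is optimized. Let
\[
    \eps=N^{-1/8},\qquad\Phi(t,r)=F(t,r)-\frac{1-q}{2}r^2+\eps r.
\]

\begin{lem}[Proved in \S\ref{sec:field}]
\label{lem:field}
Let $t\in[0,1]$, and suppose that $r$ maximizes $\Phi(t,\cdot)$ over $[0,\infty)$. Then, at $(t,r)$,
\begin{enumerate}[label=(\alph*)]
    \item\label{itm:field-a} $\oR\ge q$ and $\eps\le r\le2/(1-q)$;
    \item\label{itm:field-b} $\EE\la|L_1-\oL|\ra\le C\eps^2$.
\end{enumerate}
\end{lem}

\subsection{Proof of the free energy bound}

\begin{proof}[Proof of Proposition~\ref{ppn:rs}]
Suppose that $r$ maximizes $\Phi(t,\cdot)$. By Lemma~\ref{lem:deriv},
\[
    \partial_tF(t,r)=-\tfrac12(\oR-q)\,\oQ-\tfrac12\left(\EE\la R_{12}Q_{12}\ra-\oR\,\oQ\right).
\]
The first term is nonpositive, by \eqref{eq:bounds} and Lemma~\ref{lem:field}\ref{itm:field-a}. The second is at most $\frac{3DK^2}{2\eps}\cdot C\eps^2$, by Lemmas~\ref{lem:corr} and \ref{lem:field}. Thus there is $C_1>0$ such that
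\begin{equation}
\label{eq:slope}
    \partial_tF(t,r)<C_1\eps\qquad\text{whenever $r$ maximizes $\Phi(t,\cdot)$.}
\end{equation}

Since $\partial_rF=\oL\le1$, we have $\Phi(t,r)\to-\infty$ as $r\to\infty$, uniformly in $t$. So the continuous function $\Phi(t,r)-C_1\eps t$ attains its maximum over $[0,1]\times[0,\infty)$, say at $(t_*,r_*)$. In particular $r_*$ maximizes $\Phi(t_*,\cdot)$. If $t_*$ were positive, the left derivative in $t$ at this point would be nonnegative. That would mean $\partial_tF(t_*,r_*)\ge C_1\eps$, contrary to \eqref{eq:slope}. Hence $t_*=0$. Comparing with the point $(1,0)$ and using \eqref{eq:endpoints},
\[
    \frac1N\EE\log Z_{N,M}(U)-C_1\eps\le\Phi(0,r_*)=\frac MN\sV_U(q)+\sH(q,r_*^2)+\eps r_*.
\]
Finally, $\sH(q,r_*^2)\le\sH(q)$, and $r_*\le2/(1-q)$ by Lemma~\ref{lem:field}\ref{itm:field-a}.
\end{proof}

\section{Positive correlation of the overlaps}
\label{sec:corr}

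\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Write $T_{jk}=\EE\la R_{jk}Q_{12}\ra$. By symmetry of the replicas, $T_{23}=T_{13}$. Expanding the overlaps in coordinates gives
\begin{align*}
    T_{12}&=\frac1{N^2}\sum_{i,a}\EE\la x_in_a\ra^2, &
    T_{13}&=\frac1{N^2}\sum_{i,a}\EE\la x_in_a\ra\la x_i\ra\la n_a\ra, &
    T_{34}&=\frac1{N^2}\sum_{i,a}\EE\la x_i\ra^2\la n_a\ra^2.
\end{align*}
Therefore
\begin{equation}
\label{eq:sos}
    T_{12}-2T_{13}+T_{34}=\frac1{N^2}\sum_{i,a}\EE\Big[\big(\la x_in_a\ra-\la x_i\ra\la n_a\ra\big)^2\Big]\ge0.
\end{equation}

As a function on $\Sigma_N\times\Sigma_N$, the overlap $Q_{12}$ does not depend on $\bz$. So \eqref{eq:ibp} applies to $f=Q_{12}$. We use it once with $(j,k)=(1,2)$ and once with $(j,k)=(3,3)$:
\[
    \EE\la L_1Q_{12}\ra=r(\oQ+T_{12}-2T_{13}),\qquad
    \EE\la L_3Q_{12}\ra=r(\oQ+2T_{13}-3T_{34}).
\]
Subtracting $\oL\,\oQ=r(\oQ-\oR\,\oQ)$ from both, we get
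\begin{align*}
    \Delta_1&:=r^{-1}\EE\la(L_1-\oL)Q_{12}\ra=T_{12}-2T_{13}+\oR\,\oQ,\\
    \Delta_3&:=r^{-1}\EE\la(L_3-\oL)Q_{12}\ra=2T_{13}-3T_{34}+\oR\,\oQ.
\end{align*}
It follows that
\[
    T_{12}-\oR\,\oQ=3(T_{12}-2T_{13}+T_{34})-2\Delta_1+\Delta_3.
\]
The first term on the right is nonnegative by \eqref{eq:sos}. By \eqref{eq:bounds}, both $|\Delta_1|$ and $|\Delta_3|$ are at most $r^{-1}DK^2\,\EE\la|L_1-\oL|\ra$.
\end{proof}

\section{Concentration at the optimal field}
\label{sec:field}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
\ref{itm:field-a} By Lemma~\ref{lem:deriv},
\[
    \partial_r\Phi=\oL-(1-q)r+\eps=\eps-r(\oR-q).
\]
This is positive at $r=0$, so the maximizer is positive and $\partial_r\Phi$ vanishes there. That is,
\begin{equation}
\label{eq:foc}
    r(\oR-q)=\eps,\qquad\oL=(1-q)r-\eps.
\end{equation}
The first equation gives $\oR>q$, and also $r\ge\eps$ because $\oR-q\le1$. The second gives $(1-q)r\le2$ because $\oL,\eps\le1$.

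\ref{itm:field-b} Let $\lambda=\eps^2=N^{-1/4}$, so that $\lambda\le r$. For $s=\pm\lambda$, define
\[
    W_s=\frac1N\log\big\la e^{sN(L_1-\oL)}\big\ra=X(t,r+s)-X(t,r)-s\oL,
\]
where $\la\cdot\ra$ and $\oL$ are taken at $(t,r)$. The inequality $\Phi(t,r+s)\le\Phi(t,r)$ and \eqref{eq:foc} give
\begin{equation}
\label{eq:meanW}
    \EE W_s\le\frac{1-q}{2}(2rs+s^2)-\eps s-s\oL=\frac{1-q}{2}s^2\le\frac{\lambda^2}{2}.
\end{equation}

Next we bound the fluctuations of $W_s$. For any $r'\ge0$, the partial derivatives of $NX(t,r')$ in $g^a_i$, $\xi_a$ and $z_i$ are bounded in absolute value by $K\sqrt{t/N}$, $K\sqrt{1-t}$ and $r'$ respectively. The squared norm of its gradient is thus at most $MK^2+Nr'^2$, and \eqref{eq:gauss} gives
\[
    \Var X(t,r')\le\frac{DK^2+r'^2}{N}.
\]
We apply this with $r'\in\{r,r+s\}$, which is bounded by part \ref{itm:field-a}, and obtain
\begin{equation}
\label{eq:flucW}
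    \EE|W_s-\EE W_s|\le CN^{-1/2}=C\lambda^2.
\end{equation}

By Jensen's inequality and the bound $e^{|v|}\le e^v+e^{-v}$,
\[
    \lambda\la|L_1-\oL|\ra\le\frac1N\log\big\la e^{\lambda N|L_1-\oL|}\big\ra\le\frac{\log2}{N}+\max(W_\lambda,W_{-\lambda}).
\]
By \eqref{eq:meanW} and \eqref{eq:flucW}, the right-hand side has expectation at most $(\log2+\frac12+2C)\lambda^2$. Dividing by $\lambda=\eps^2$ proves \ref{itm:field-b}.
\end{proof}

\end{document}
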